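# A Chebyshev-type bound for Drinfeld modules and a short proof of the Cojocaru–Shulman theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cojocaru and Shulman determined the distribution of the first elementary divisor of the reductions of a generic Drinfeld module $\psi$ of rank $r\ge 2$. We give a short proof of their theorem in full generality. Its only non-elementary input is the prime number theorem for function fields. The new ingredient is an upper bound, uniform in $m$, for the number of primes modulo which all the $m$-torsion is rational. All such primes of a given degree are zeros of a single nonzero coefficient of the twisted power series $\psi_m^{-1}$. Combined with Gardeyn's genus estimate, this bound also improves the general error term in every rank.

## 1. Introduction

### Setting

Let $A=\mathbb F_q[T]$. The letters $m,d$ denote monic elements of $A$, $|m|=q^{\deg m}$, and $\mu$ is the Möbius function of $A$. Let $K$ be a finite extension of $\mathbb F_q(T)$ whose constant field $\mathbb F_K$ has $Q=q^{c_K}$ elements. We write $\deg_K$ for the degree of a divisor over $\mathbb F_K$, and $\pi_K(x)$ for the number of primes of $K$ of degree $x$.

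Let $\psi:A\to K\{\tau\}$ be a Drinfeld module of generic characteristic and rank $r$. Thus $\tau c=c^q\tau$, and $\psi$ is the $\mathbb F_q$-algebra homomorphism determined by
$$\psi_T=g_0+g_1\tau+\dots+g_r\tau^r,\qquad g_0=T,\quad g_r\neq0 .$$
We identify $\sum a_j\tau^j$ with the additive polynomial $\sum a_jX^{q^j}$. Then $\psi_m(X)$ has degree $|m|^r$ and derivative $m$, and its leading coefficient is a power of $g_r$.

Let $\mathcal P$ be the set of primes of $K$ at which all the $g_j$ are integral and $g_r$ is a unit. It differs from the set of primes of good reduction by a finite set, which affects no asymptotic statement. For $\wp\in\mathcal P$, the reduction $\bar\psi$ makes the residue field $\mathbb F_\wp$ a finite $A$-module. Each $m$ kills at most $|m|^r$ of its elements, so this module is isomorphic to
$$A/d_{1,\wp}\times\dots\times A/d_{r,\wp},\qquad d_{1,\wp}\mid\dots\mid d_{r,\wp},$$
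for unique monic $d_{j,\wp}$. Put
$$M_d(x)=\#\{\wp\in\mathcal P:\deg_K\wp=x,\ d_{1,\wp}=d\},$$
$$N_m(x)=\#\{\wp\in\mathcal P:\deg_K\wp=x,\ m\mid d_{1,\wp}\}.$$

Let $\psi[m]$ be the set of roots of $\psi_m(X)$, and let $K_m=K(\psi[m])$. Let $c_m$ be the degree over $\mathbb F_K$ of the constant field of $K_m$, and define
$$\rho_m(x)=\begin{cases}c_m/[K_m:K]&\text{if }c_m\mid x,\\ 0&\text{otherwise.}\end{cases}$$
Constants implied by $O$ and $\ll$ depend only on $\psi$ and $K$.

**Theorem 1** (Cojocaru–Shulman [2, Theorem 1]). *Let $r\ge2$ and fix $d$. As $x\to\infty$,*
$$M_d(x)\sim\delta_d(x)\,\pi_K(x),\qquad\text{where}\quad \delta_d(x)=\sum_m\mu(m)\rho_{md}(x).$$
*The set $\{\wp\in\mathcal P:d_{1,\wp}=d\}$ has Dirichlet density $\sum_m\mu(m)/[K_{md}:K]$.*

Precisely, we prove that both series converge absolutely, that $\delta_d(x)$ is periodic in $x$, and that $M_d(x)/\pi_K(x)-\delta_d(x)\to0$. So the ratio of the two sides tends to $1$ along those $x$ with $\delta_d(x)\ne0$. Along the remaining $x$ we get $M_d(x)=o(\pi_K(x))$, which is the meaning of $\sim$ in that case in [2, §2.2].

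### Previous work

Theorem 1 is an analogue of Serre's theorem on cyclic reductions of elliptic curves. Kuo and Liu [9] treated the case $d=1$, $\operatorname{End}_{\bar K}\psi=A$. The general proof in [2] uses:

- the adelic open image theorem of Pink and Rütsche [10] and the Tate conjecture for Drinfeld modules, to bound $[K_m:K]$ from below;
- an effective Chebotarev theorem, with Gardeyn's bound [4] for the genus of $K_m$;
- in rank 2, van der Heiden's Weil pairing and Gekeler's results on the characteristic polynomial of Frobenius, to handle large $m$.

That proof gives an error term $O_d(Q^{\theta_r x})$, where
$$\theta_2=\tfrac56,\qquad\theta_3=\tfrac{19}{24},\qquad\theta_r=\tfrac12+\tfrac1r\quad(r\ge4).$$
The exponent $3/4$ was obtained in [1] when $r=2$, $q$ is odd, $K=\mathbb F_q(T)$, and $\psi$ has complex multiplication by a maximal order. Recently Jha, Saha and Vatwani [8] added a congruence condition on $\wp$, for $d=1$ and $K=\mathbb F_q(T)$. For a fixed modulus their exponents are again $\theta_r$.

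### What is new

Our proof of Theorem 1 uses none of the three groups of tools listed above. It treats all ranks and all endomorphism rings in the same way, and it rests on the following elementary inequality.

Write $(a)_0$ and $(a)_\infty$ for the divisors of zeros and poles of $a\in K^\times$, and set $(0)_\infty=0$. Let $D$ be the least divisor with $(g_j)_\infty\le D$ for $0\le j\le r$, and let $h=\deg_K D$.

**Theorem 2.** *For every rank $r\ge1$, every $m\neq1$ and every $x\ge1$,*
$$N_m(x)\le 4q^rh\cdot\frac{\deg m}{|m|^r}\cdot\frac{Q^x}{x}.$$

For $r\ge2$ this bound is summable over $m$. Theorem 1 then follows by dominated convergence from the prime number theorem for one field $K_m$ at a time. Sections 2–4 contain the whole proof.

In Section 5 we recover the other two theorems of [2]. There we also use Gardeyn's genus bound to prove the following.

**Theorem 3.** *For $r\ge2$, uniformly in $d$,*
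$$M_d(x)=\delta_d(x)\frac{Q^x}{x}+O\big(Q^{(\frac12+\frac1{2r})x}\big).$$

The exponent is $3/4$ for $r=2$ and $2/3$ for $r=3$, and it is smaller than $\theta_r$ for every $r$. To my knowledge, Theorems 2 and 3 are new.

The inclusion–exclusion over division fields is the standard one, used in [2] and [9]. Bounding a set of primes by finding one small nonzero number that they all divide is Chebyshev's idea. Erdős [3] applied it to primes in progressions, and Hooley [7] to the tail in Artin's conjecture. Our contribution is the choice of that number.

## 2. The uniform bound

**Lemma 4.** *Let $\wp\in\mathcal P$. Then $m\mid d_{1,\wp}$ if and only if $\bar\psi_m(X)$ has $|m|^r$ distinct roots in $\mathbb F_\wp$. In that case $\wp\nmid m$.*

*Proof.* The number of roots in $\mathbb F_\wp$ is $\prod_j|\gcd(m,d_{j,\wp})|$. This equals $|m|^r$ exactly when $m\mid d_{1,\wp}$. In that case $\bar\psi_m$ is separable, so its derivative $\bar m$ is nonzero. ∎

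**Proof of Theorem 2.** Put $k=\deg m$ and $n=c_Kx$, so that $Q^x=q^n$. We use the fact that an element $a\in K^\times$ vanishes at no more than $\deg_K(a)_\infty/x$ primes of degree $x$.

Every $\wp\in\mathcal P$ of degree $x$ is a zero of $T^{q^n}-T$. Hence
$$N_m(x)\le N_1(x)\le hQ^x/x. \tag{1}$$
This settles the case $k=1$. Assume from now on that $k\ge2$ and $N_m(x)>0$.

Write $\psi_m=\sum a_j\tau^j$, so that $a_0=m$. We work in the ring $K\{\{\tau\}\}$ of twisted formal power series. For $b=\sum_{i\ge0}b_i\tau^i$, the equation $b\psi_m=1$ reads
$$b_0=m^{-1},\qquad b_i=-\sum_{j<i}b_j\cdot m^{-q^i}a_{i-j}^{q^j}\quad(i\ge1). \tag{2}$$
The same recursion gives every series with nonzero constant term a left inverse of the same kind, so these series form a group. Thus (2) defines a two-sided inverse $b=\psi_m^{-1}$. It commutes with $\psi_T$ because $\psi_m$ does. Put $e=n-rk$.

*Step 1. We have $e\ge0$, and every prime counted by $N_m(x)$ is a zero of $b_i$ for all $i$ with $e<i<n$.*

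Let $\wp$ be such a prime. Divide on the right in $\mathbb F_\wp\{\tau\}$:
$$\tau^n-1=\alpha\bar\psi_m+\eta,\qquad \deg_\tau\eta<rk .$$
The left side vanishes on all of $\mathbb F_\wp$. By Lemma 4, $\eta(X)$ therefore has at least $q^{rk}$ roots, so $\eta=0$. It follows that $\deg_\tau\alpha=e\ge0$.

Since $\wp\nmid m$, formula (2) shows that all the $b_i$ are integral at $\wp$. Multiplying on the right by the reduction $\bar b$ gives
$$\alpha=\tau^n\bar b-\bar b .$$
For $e<i<n$, comparing coefficients of $\tau^i$ gives $\bar b_i=0$.

*Step 2. There is an index $i$ with $e<i\le e+r$ and $b_i\ne0$.*

The series $b$ is not a polynomial in $\tau$, because $b\psi_m=1$ and degrees add. Let $i$ be the least index greater than $e$ with $b_i\neq0$, and put $\beta=\sum_{j\le e}b_j\tau^j$. Since $b$ commutes with $\psi_T$,
$$(b-\beta)\psi_T-\psi_T(b-\beta)=\psi_T\beta-\beta\psi_T .$$
On the left, the coefficient of $\tau^i$ is $b_i(T^{q^i}-T)\ne0$. The right side has degree at most $e+r$. Hence $i\le e+r$.

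*Step 3. For every $i$ we have $\deg_K(b_i)_\infty\le4khq^i$.*

Expanding the powers $\psi_T^s$ with $s\le k$ shows that $a_j$ is an $\mathbb F_q$-linear combination of products of at most $k$ factors $g_\nu^{q^l}$ with $l\le j$. So $(a_j)_\infty\le kq^jD$.

Put $E=kD+(m)_0$. Then $\deg_KE\le2kh$, because $\deg_K(m)_0=\deg_K(m)_\infty\le kh$. We have $(b_0)_\infty\le E$, and each multiplier $m^{-q^i}a_{i-j}^{q^j}$ in (2) has polar divisor at most $q^iE$. By induction,
$$(b_i)_\infty\le(1+q+\dots+q^i)E\le2q^iE .$$
This proves Step 3.

Now take $i$ from Step 2. Since $k\ge2$, we have $e<i\le e+r<n$. By Step 1, all the primes counted by $N_m(x)$ are zeros of the nonzero element $b_i$. By Step 3,
$$xN_m(x)\le4khq^{e+r}=4q^rh\,k\,|m|^{-r}Q^x .\qquad∎$$

## 3. Two standard facts on division fields

Both lemmas in this section are known. We include proofs so that the only result quoted is the prime number theorem, in the following form [11, Corollary 5.2.10].

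> **(PNT)** Let $L$ be a function field of genus $g(L)$ whose full constant field has $Q_L$ elements. The number of primes of $L$ of degree $t$ differs from $Q_L^t/t$ by at most $(2+7g(L))\,Q_L^{t/2}/t$.

In particular $\pi_K(x)\sim Q^x/x$. We normalize the counts by setting
$$u_m(x)=\frac{N_m(x)}{Q^x/x}.$$

**Lemma 5.** *For each fixed $m$, we have $u_m(x)-\rho_m(x)\to0$ as $x\to\infty$. More precisely,*
$$u_m(x)-\rho_m(x)\ll\Big(1+\deg m+\frac{c_m\,g(K_m)}{[K_m:K]}\Big)Q^{-x/2}. \tag{3}$$

Only the first assertion is needed for Theorem 1.

*Proof.* Let $\wp\in\mathcal P$ with $\wp\nmid m$. If $m\mid d_{1,\wp}$, then $\psi_m$ splits over the completion $K_\wp$, by Lemma 4 and Hensel's lemma. So $\wp$ splits completely in $K_m$. Conversely, suppose that some prime of $K_m$ above $\wp$ has residue field $\mathbb F_\wp$. Then the separable polynomial $\bar\psi_m$ splits over $\mathbb F_\wp$, so $m\mid d_{1,\wp}$.

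Let $S$ be the set of primes of $K_m$ whose residue field has $Q^x$ elements. If $c_m\nmid x$, then $S$ is empty. If $c_m\mid x$, apply (PNT) to $K_m$ with $t=x/c_m$. In both cases
$$\#S=[K_m:K]\,\rho_m(x)\frac{Q^x}{x}+O\Big(c_m\big(1+g(K_m)\big)\frac{Q^{x/2}}{x}\Big).$$

By the first paragraph, exactly $[K_m:K]N_m(x)$ members of $S$ lie above primes $\wp\in\mathcal P$ of degree $x$ with $\wp\nmid m$. Every other member lies above a prime that has degree at most $x/2$, lies outside $\mathcal P$, or divides $m$. There are $O(Q^{x/2}/x+\deg m)$ such primes of $K$, and at most $[K_m:K]$ primes lie above each. Dividing by $[K_m:K]Q^x/x$ and using $c_m\le[K_m:K]$ gives (3). ∎

The second fact (see [5, Remark 7.1.9]) is the source of the periodicity of $\delta_d(x)$.

**Lemma 6.** *There is an integer $B\ge1$ divisible by every $c_m$.*

*Proof.* Let $v$ be a pole of $T$, and work in a separable closure of $K_v$ with absolute value $|\cdot|_v$. It suffices to find one finite extension $L/K_v$ containing $W=\bigcup_m\psi[m]$. The constant field of every $K_m$ then embeds in the finite residue field of $L$.

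The linear term $Tz$ of $\psi_T(z)$ dominates for small $z$, and the leading term dominates for large $z$. So there are $\varepsilon,R>0$ such that
$$|\psi_T(z)|_v>|z|_v\quad\text{whenever}\quad 0<|z|_v\le\varepsilon\ \text{ or }\ |z|_v>R. \tag{4}$$
Each $\psi[m]$ is finite and stable under $\psi_T$. Applying (4) to an element of largest absolute value shows that $|z|_v\le R$ on $W$.

Choose $s$ with $|T|_v^s\ge R/\varepsilon$, and put $L=K_v(\psi[T^s])$. For $z\in W\setminus\psi[T^s]$, logarithmic differentiation gives
$$\sum_{\omega\in\psi[T^s]}\frac1{z-\omega}=\frac{T^s}{\psi_{T^s}(z)} .$$
Since $\psi_{T^s}(z)\in W$, the right side has absolute value at least $1/\varepsilon$. Hence every $z\in W$ is within $\varepsilon$ of an element of $\psi[T^s]\subset L$.

Let $\sigma\in\operatorname{Gal}(K_v^{\rm sep}/L)$. As $\sigma$ is an isometry, $|\sigma z-z|_v\le\varepsilon$ for all $z\in W$. The finite set $(\sigma-1)\psi[m]$ thus lies in the disc of radius $\varepsilon$, and it is stable under $\psi_T$. By (4) it equals $\{0\}$. Therefore $W\subset L$. ∎

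## 4. Proof of Theorem 1

Put $w_m=4q^rh\,(1+\deg m)\,|m|^{-r}$. There are $q^k$ monic polynomials of degree $k$, and $r\ge2$, so $\sum_mw_m<\infty$.

By Theorem 2, and by (1) when $m=1$, we have $u_m(x)\le w_m$ for all $m$ and $x$. Fix $m$ and let $x\to\infty$ through multiples of $c_m$. Lemma 5 gives
$$\frac{c_m}{[K_m:K]}\le w_m. \tag{5}$$
So both series in Theorem 1 converge absolutely, and $|u_m(x)-\rho_m(x)|\le w_m$ for all $m$ and $x$. By Lemma 5 and dominated convergence,
$$\Delta(x):=\sum_m|u_m(x)-\rho_m(x)|\longrightarrow0 . \tag{6}$$

The sum of $\mu(m)$ over those $m$ with $md\mid d_{1,\wp}$ is $1$ if $d_{1,\wp}=d$, and $0$ otherwise. Hence $M_d(x)=\sum_m\mu(m)N_{md}(x)$, and
$$\Big|\frac{M_d(x)}{Q^x/x}-\delta_d(x)\Big|\le\Delta(x). \tag{7}$$
We have $\pi_K(x)\sim Q^x/x$, and $\delta_d(x)$ has period $B$ by Lemma 6. This proves the asymptotic formula.

The Dirichlet density is the limit as $s\to1^+$ of
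$$\frac{\sum_xM_d(x)Q^{-sx}}{\sum_x\pi_K(x)Q^{-sx}}=\frac{\sum_x(\delta_d(x)+o(1))\,t^x/x}{\sum_x(1+o(1))\,t^x/x},\qquad t=Q^{1-s},$$
where the $o(1)$ terms depend only on $x$ and tend to $0$ as $x\to\infty$. As $t\to1^-$, the sum of $t^x/x$ over any one residue class modulo $B$ is asymptotic to $\frac1B\log\frac1{1-t}$. So the limit exists and equals the mean of $\delta_d(x)$ over a period. The mean of $\rho_{md}(x)$ is $1/[K_{md}:K]$, so the mean of $\delta_d(x)$ is $\sum_m\mu(m)/[K_{md}:K]$. ∎

Inequality (5) supplies the lower bound on $[K_m:K]$ for which [2] invokes the open image theorem.

## 5. Complements

Nothing in this section is needed for Theorem 1.

### The error term

Here, and only here, we use Gardeyn's theorem [4, Corollary 7]: for all $m\neq1$,
$$g(K_m)\ll[K_m:K]\deg m .$$

**Proof of Theorem 3.** By Gardeyn's bound and Lemma 6, estimate (3) becomes
$$u_m(x)-\rho_m(x)\ll(1+\deg m)\,Q^{-x/2}.$$
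Let $y>0$. Use this estimate for $\deg m\le y$, and the bound $w_m$ for $\deg m>y$. This gives
$$\Delta(x)\ll(1+y)\big(q^yQ^{-x/2}+q^{-(r-1)y}\big).$$
Choose $y=c_Kx/(2r)$, so that $q^y=Q^{x/(2r)}$. Then
$$\Delta(x)\,\frac{Q^x}{x}\ll Q^{(\frac12+\frac1{2r})x},$$
and (7) completes the proof. ∎

### The other two theorems of Cojocaru and Shulman

**Corollary 7** ([2, Theorems 2 and 3]). *Let $\wp$ range over the primes of degree $x$ in $\mathcal P$, and let $x\to\infty$.*

(a) *If $r\ge2$, then*
$$\sum_m\#\{\wp:\wp\text{ splits completely in }K_m\}\sim\pi_K(x)\sum_m\rho_m(x).$$

(b) *If $r=2$ and $f(x)\to\infty$, then $|d_{2,\wp}|>Q^{x-f(x)}$ for all but $o(\pi_K(x))$ primes $\wp$. The exceptional primes of all degrees form a set of Dirichlet density zero.*

(c) *If $r=2$ and $\lambda(m)=\sum_{d\mid m}\mu(m/d)/|d|$, then*
$$\frac1{\pi_K(x)}\sum_\wp|d_{2,\wp}|\sim Q^x\sum_m\lambda(m)\rho_m(x).$$

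*Proof.* (a) For $\wp\nmid m$, complete splitting is equivalent to $m\mid d_{1,\wp}$, by the proof of Lemma 5.

Suppose instead that $\wp$ lies above a monic irreducible $p\mid m$ and splits completely in $K_m$. Then $\psi[p]$ lies in the valuation ring of $K_\wp$. Reduction on $\psi[p]$ is $A$-linear, and it is not injective because $\bar\psi_p$ is inseparable. Its kernel therefore has at least $|p|$ elements. The product of the nonzero elements of $\psi[p]$ is a unit times $p$, so
$$|p|-1\le\operatorname{ord}_\wp(p)\le[K:\mathbb F_q(T)].$$
This confines $\wp$ to a finite set independent of $m$.

For large $x$ the sum in (a) thus equals $\sum_mN_m(x)$. Now apply (6), noting that $\sum_m\rho_m(x)\ge\rho_1(x)=1$.

(b) Counting the elements of $\mathbb F_\wp$ gives $|d_{1,\wp}|\,|d_{2,\wp}|=Q^x$. So the exceptional primes are those with $\deg d_{1,\wp}\ge c_Kf(x)$. For every $y$,
$$\#\{\wp:\deg d_{1,\wp}\ge y\}\le\frac{Q^x}{x}\sum_{\deg m\ge y}w_m, \tag{8}$$
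and the sum on the right tends to $0$ as $y\to\infty$. This proves the first assertion. The density statement follows as in Section 4.

(c) We have $\lambda(m)=|m|^{-1}\prod_{p\mid m}(1-|p|)$, which has absolute value at most $1$. Möbius inversion gives $\sum_{m\mid d}\lambda(m)=1/|d|$. By (6),
$$Q^{-x}\sum_\wp|d_{2,\wp}|=\sum_\wp\frac1{|d_{1,\wp}|}=\sum_m\lambda(m)N_m(x)=\Big(\sum_m\lambda(m)\rho_m(x)+o(1)\Big)\frac{Q^x}{x}.$$
By (8) with a large fixed $y$, at least half of the primes have $|d_{1,\wp}|<q^y$ once $x$ is large. So the left side is $\gg Q^x/x$, and the asymptotic formula follows. ∎

### Sharpness

The exponent $r$ in Theorem 2 cannot be increased in general. Take $K=\mathbb F_q(U)$, $T=U^r$ and $\psi_T=(U+\tau)^r$. Then $K_m$ is the Carlitz cyclotomic extension of $K$ with modulus $m(U^r)$. By [6] its degree is $\#(\mathbb F_q[U]/m(U^r))^\times\le|m|^r$. Lemma 5 then gives $\limsup_{x\to\infty} u_m(x)\ge|m|^{-r}$ for every $m$.

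## References

1. A. C. Cojocaru and A. M. Shulman, *An average Chebotarev density theorem for generic rank 2 Drinfeld modules with complex multiplication*, J. Number Theory 133 (2013).
2. A. C. Cojocaru and A. M. Shulman, *The distribution of the first elementary divisor of the reductions of a generic Drinfeld module of arbitrary rank*, Canad. J. Math. 67 (2015). Numbering and quoted results follow arXiv:1304.2100.
3. P. Erdős, *Über die Primzahlen gewisser arithmetischer Reihen*, Math. Z. 39 (1935), 473–491.
4. F. Gardeyn, *Une borne pour l'action de l'inertie sauvage sur la torsion d'un module de Drinfeld*, Arch. Math. 79 (2002), 241–251.
5. D. Goss, *Basic Structures of Function Field Arithmetic*, Springer, 1996.
6. D. R. Hayes, *Explicit class field theory for rational function fields*, Trans. Amer. Math. Soc. 189 (1974), 77–91.
7. C. Hooley, *On Artin's conjecture*, J. Reine Angew. Math. 225 (1967), 209–220.
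8. P. N. Jha, A. Saha and A. Vatwani, *Cyclicity of Drinfeld modules modulo primes in arithmetic progressions*, arXiv:2611.03607 (2026).
9. W. Kuo and Y.-R. Liu, *Cyclicity of finite Drinfeld modules*, J. London Math. Soc. 80 (2009), 567–584.
10. R. Pink and E. Rütsche, *Adelic openness for Drinfeld modules in generic characteristic*, J. Number Theory 129 (2009), 882–907.
11. H. Stichtenoth, *Algebraic Function Fields and Codes*, 2nd ed., Graduate Texts in Mathematics 254, Springer, 2009.
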